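\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Iden}{\mathrm{Id}}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{{\bar z}}
\newcommand{\bw}{{\bar w}}
\newcommand{\bnabla}{\overline{\nabla}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}

\title[Higher conormal bundles in almost linear degree]{Picard bundles, curvature, and semistability of higher conormal bundles in almost linear degree}
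\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Let $L$ be a line bundle over a smooth complex projective curve $C$, and $R^k(L)$ the kernel of the evaluation of its sections on $k$-jets. We prove that $R^k(L)$ is semistable once $\deg L$ exceeds a constant, depending only on $C$, times $(k+1)\log(k+2)$. Thus on every curve the threshold in the semistability conjecture of Ein and Lazarsfeld is $k^{1+o(1)}$, where the previous bounds were quartic in $k$, or quadratic in genus two. The result extends to semistable bundles of higher rank, and follows from a theorem on pullbacks of Picard bundles to curves. The proof constructs a metric whose curvature is so nearly constant that a destabilising subbundle is excluded by integrality. \end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a line bundle of degree $d$ over a smooth complex projective curve $C$ of genus $g \ge 1$. For $d \ge 2g + k$, the $k$th osculating spaces of $C \to |L|^*$ all have dimension $k$, and the linear forms vanishing on them make up a vector bundle $R^k(L)$ with fibre $H^0(C, L(-(k+1)y))$ at $y \in C$. For $k = 0$ this is the syzygy bundle of $L$, and for $k=1$ it is a twist of the conormal bundle. The $R^k(L)$ are called \emph{higher conormal bundles}. Ein and Lazarsfeld \cite[Conjecture 4.2]{EL} conjectured that they are semistable when $d$ is large compared with $g$ and $k$.

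Let us summarise what is known. The cases $k = 0$ and $g = 1$ are treated in \cite{EL}. Ein and Niu \cite[Corollary 1.4]{EN} proved semistability in the single degree $d = g(k+1)^2 + g + k$. The conjecture was recently proven by Du and Sun \cite{DS}, who show that for $g \ge 2$ the bundle $R^k(L)$ is stable whenever
\[ d - g - k \ \ge \ g(k+1)^2 \left( g(k+1)^2 + 1 \right) . \]
They also obtain semistability when $d - g - k$ is a positive multiple of $g(k+1)^2$, and, in genus two, whenever $d - g - k \ge g(k+1)^2$.

In all these results for $g \ge 2$, the degree is at least quadratic in $k$. This leaves open the problem of \emph{how fast the degree must grow with the order}. Interest in smaller degrees comes from the work of Fulger and Murayama \cite{FM}. They show that a question of Nagata type on the nef cone of $C \times C$ is equivalent to an asymptotic form of semistability for the sequence $R^{m-1}(L^m)$, in which the degree is linear in the order, and they ask whether the terms of this sequence are themselves semistable for large divisible $m$.

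In the present article we come within a logarithm of the linear range, on every curve. Recall that the \textsl{slope} of a bundle $V$ is $\mu(V) = \deg (V) / \rank (V)$, and that $V$ is \textsl{semistable} if no subbundle has larger slope. The definition of $R^k$ makes sense for bundles of any rank, and our main result is as follows.

\vspace{0.2cm}

\noindent \textbf{Theorem \ref{MainB}.} \textit{Let $C$ be a smooth complex projective curve of genus $g \ge 1$. There is a constant $c > 0$, depending only on $C$, with the following property. If $k \ge 0$ and $V$ is a semistable bundle of rank $n$ with
\[ \mu(V) \ \ge \ n + c \, (k+1) \log (k+2) , \]
then $R^k(V)$ is semistable.}

\vspace{0.2cm}

\noindent No generality is assumed of $C$ or $V$. Write $d_C(k)$ for the least integer $d_0 \ge 2g + k$ such that $R^k(L)$ is semistable for all line bundles $L$ of degree at least $d_0$. The theorem determines the exponent of growth of this threshold.

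\vspace{0.2cm}

\noindent \textbf{Corollary \ref{Growth}.} \textit{For every $C$ we have $d_C(k) = O(k \log k)$, and so $d_C(k) = k^{1+o(1)}$. If $C$ is hyperelliptic of genus $g \ge 2$, then $d_C(k) > 2g(k+1)$ for all $k \ge 1$.}

\vspace{0.2cm}

\noindent We do not know whether the logarithm can be removed. Also, we prove semistability rather than stability, and our constant is not explicit and may depend on the curve. For fixed $k$, the theorem therefore does not replace the uniform bound of \cite{DS}.

As in \cite{EL} and \cite{DS}, we regard $R^k(V)$ as a twist of the pullback of a Picard bundle by $k+1$ times an Abel--Jacobi map. Theorem \ref{MainB} is a case of Theorem \ref{MainA}, which treats pullbacks by multiples of any map from a curve to the Jacobian satisfying a nondegeneracy condition. In place of the restriction theorems used in \cite{DS}, we use Hermitian metrics. The slope of a destabilising subbundle of a rank $r$ bundle exceeds that of the bundle by at least $1/r^2$, so it is enough to make the curvature constant up to an error of this size. There are two small parameters, roughly $1/d$ and $k/d$. A fixed number of terms in the first will suffice, but the error must be made exponentially small in $d/k$. This accounts for the logarithm.

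The analytic ingredients have the following origins. We compute the curvature of an $L^2$ metric as in Berndtsson \cite{Ber}. That such curvatures have expansions in Toeplitz operators is a theorem of Ma and Zhang \cite{MZ}. The leading term of the equation we solve is the Wess--Zumino--Witten equation studied by Donaldson \cite{Don2}, whose relation to asymptotic semistability of direct images is developed by Finski \cite{Fin1, Fin2}. The separation into an equation on each factor of a product is an adiabatic construction of the kind used by Fine \cite{Fine}. The device of iterating on shrinking complex neighbourhoods to obtain an exponentially small error is that of Neishtadt \cite{Nei}.

The paper is organised as follows. In {\S} \ref{SectionPicard} we relate higher conormal bundles to Picard bundles. In {\S} \ref{SectionCurv} we reduce semistability to the approximate solution of a scalar equation on a product of two curves. The key technical result is Proposition \ref{Approx}, which supplies such a solution. The theorems are deduced in {\S} \ref{SectionMain}. The appendix gives a direct proof of the expansion needed in {\S} \ref{SectionCurv}, in a form which is uniform in the bundle and the metric.

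\subsection*{Notation} All curves are smooth, connected and projective over $\mathbb{C}$. On a product of curves $X \times Y$, we write $z$ and $w$ for local coordinates on the factors, and indicate partial derivatives by subscripts. We fix finite covers of $X$ and $Y$ by coordinate discs, each relatively compact in a larger coordinate disc, and all bounds on local expressions refer to these covers. An area form such as $\gamma \, i \, dz \wedge d\bz$ is denoted by the same letter $\gamma$ as its coefficient. The curvature of a metric $e^{-\varphi}$ on a line bundle is $i \partial \bar\partial \varphi$, which represents $2\pi c_1$. The letter $A$ denotes a positive constant which may change from line to line.

\section{Higher conormal bundles and Picard bundles} \label{SectionPicard}

\subsection{Higher conormal bundles} Let $\Delta \subset C \times C$ be the diagonal, and set $m := k+1$. For a vector bundle $V \to C$, define
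\[ R^k(V) \ := \ \pr_{2*} \left( \pr_1^* V \otimes \cO ( -m\Delta ) \right) . \]
If $L$ is a line bundle of degree $d \ge 2g + k$, then $R^k(L)$ is the kernel of a surjection from $H^0(C, L) \otimes \cO_C$ to the bundle of $k$-jets of $L$. The latter is filtered by $L, L \otimes K_C, \ldots , L \otimes K_C^k$. Hence
\begin{equation} r \ := \ \rank R^k(L) \ = \ d - g - k \quad \hbox{and} \quad \mu ( R^k(L) ) \ = \ -m - \frac{gm^2}{r} . \label{SlopeR} \end{equation}
The following example shows that instability can occur well inside this range.

\begin{lemma} \label{Hyperell} Suppose $C$ is hyperelliptic of genus $g \ge 2$, and $k \ge 1$. If $\deg L = 2g(k+1)$, then $R^k(L)$ is not semistable. \end{lemma}

\begin{proof} For each $y \in C$ the bundle $L(-my)$ has degree at least $2g$, so is globally generated. Thus $\pr_2^* R^k(L) \to \pr_1^* L \otimes \cO(-m\Delta)$ is surjective. Restrict this to the graph of the hyperelliptic involution, whose intersection number with $\Delta$ is $2g+2$. We obtain a quotient line bundle of $R^k(L)$ of degree $2gm - (2g+2)m = -2m$. On the other hand, $r = gm + (g-1)(m-1) > gm$, so $\mu(R^k(L)) > -2m$ by (\ref{SlopeR}). \end{proof}

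\subsection{Picard bundles over a second curve} \label{PicardSetup} Let $X$ and $Y$ be curves, with $X$ of genus $g$. Let $\cP \to X \times Y$ be a line bundle which has degree zero on the fibres of both projections. For $m \ge 1$ and a vector bundle $E \to X$, set
\[ \Phi_m (E) \ := \ \pr_{Y*} \left( \pr_X^* E \otimes \cP^m \right) . \]
Suppose $E$ is semistable of rank $n$ and slope $\mu > 2g-2$. Then $E$ has no $H^1$ after any twist of degree zero. So $\Phi_m(E)$ is a vector bundle with fibres $H^0 ( X, E \otimes \cP^m|_{X \times \{ y \}} )$. Up to a twist, it is the pullback of the Picard bundle of $E$ by $m$ times the map $Y \to \Pic^0(X)$ defined by $\cP$. By Grothendieck--Riemann--Roch,
\begin{equation} \rank \Phi_m(E) \ = \ n ( \mu + 1 - g ) \quad \hbox{and} \quad \mu ( \Phi_m(E) ) \ = \ \frac{m^2 \, c_1(\cP)^2}{2(\mu + 1 - g)} . \label{SlopePhi} \end{equation}

The class $2 \pi c_1(\cP)$ lies in the K\"unneth component $H^1(X) \otimes H^1(Y)$. It is therefore represented by a form
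\[ \beta \ = \ b \, i \, dz \wedge d\bw + \bar b \, i \, dw \wedge d\bz , \quad \hbox{where} \quad b(z, w) \ = \ \sum_j b_j(z) \, \overline{\eta_j(w)} . \]
Here the $\eta_j \, dw$ are an orthonormal basis of $H^0(Y, K_Y)$, and the $b_j \, dz$ are holomorphic forms on $X$.

\begin{definition} The bundle $\cP$ is \textsl{nondegenerate} if the forms $b_j \, dz$ have no common zero. \end{definition}

Up to a nonzero constant, the differential of the map $X \to \Pic^0(Y)$ defined by $\cP$ sends $\partial / \partial z$ to the class of $b \, d\bw$. So $\cP$ is nondegenerate if and only if this map is an immersion. In that case $g \ge 1$.

Our main example is $X = Y = C$ and
\[ \cP \ = \ \cO(-\Delta) \otimes \pr_1^* \cO_C(x_0) \otimes \pr_2^* \cO_C(x_0) \]
for a point $x_0 \in C$. This is nondegenerate, because the Abel--Jacobi map is an embedding for $g \ge 1$. By the projection formula,
\begin{equation} R^{m-1}(V) \ \cong \ \Phi_m \left( V(-mx_0) \right) \otimes \cO_C ( -mx_0 ) . \label{RasPhi} \end{equation}

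\begin{caution} Without nondegeneracy, $\Phi_m(E)$ can be unstable for line bundles $E$ of arbitrarily large degree. Let $f \colon X \to Y$ be a ramified double cover of an elliptic curve, so that $f_* \cO_X = \cO_Y \oplus M^{-1}$ with $\deg M > 0$. Let $\cP$ be the pullback of a Poincar\'e bundle on $Y \times Y$. If $N \to Y$ is a line bundle of large degree, then $\Phi_m ( f^* N )$ is the direct sum of two bundles of slopes $-m^2 / \deg N$ and $-m^2 / ( \deg N - \deg M )$. \end{caution}

From now on we fix $X$, $Y$ and a nondegenerate $\cP$, together with an area form $\nu$ on $Y$ of total area $1$. Constants may depend on these data.

\section{Semistability via curvature} \label{SectionCurv}

\subsection{A criterion for semistability} The curvature of a Hermitian bundle over $Y$ has the form $\Theta \, i \, dw \wedge d\bw$, where $\Theta$ is a self-adjoint endomorphism.

\begin{lemma} \label{Criterion} Let $M \to Y$ be a Hermitian holomorphic bundle of rank $r$. Suppose there is a real constant $\lambda$ such that, at every point, all eigenvalues of $\Theta / \nu$ lie within $1/r^2$ of $\lambda$. Then $M$ is semistable. \end{lemma}

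\begin{proof} Let $S \subset M$ be a nonzero subbundle. As curvature decreases in holomorphic subbundles, the Chern--Weil formula gives $2 \pi \mu(S) \le \lambda + r^{-2}$ and $2 \pi \mu(M) \ge \lambda - r^{-2}$. Thus $\mu(S) - \mu(M) < r^{-2}$. But this difference is an integer multiple of $1 / (r \cdot \rank S)$, so it is not positive. \end{proof}

\subsection{Metrics on Picard bundles} \label{Metrics} Let $E \to X$ be a \emph{stable} bundle of slope $\mu \ge 2g-1$, and let $m \ge 1$. Write $E = K_X \otimes F$, and set
\[ p \ := \ \mu(F) \ = \ \mu - 2g + 2 \quad \hbox{and} \quad \eps \ := \ m / p . \]
Our metrics depend on an area form $\gamma$ on $X$ of total area $2\pi$ and a smooth real function $\psi$ on $X \times Y$. By the theorem of Narasimhan and Seshadri \cite{NS}, in the form given in \cite{Don1}, the stable bundle $F$ has a Hermitian metric with curvature $p \gamma \cdot \Iden$. By the $\partial\bar\partial$-lemma, $\cP$ has a metric with curvature $\beta$. We give $\cF := \pr_X^* F \otimes \cP^m$ the product metric multiplied by $\exp ( - p \eps^2 \psi )$. Its curvature is $p \, \Omega \cdot \Iden$, where
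\[ \Omega \ := \ \gamma + \eps \beta + \eps^2 \, i \partial \bar\partial \psi . \]
Locally, choose a real function $\varphi$ with $i \partial \bar\partial \varphi = p \, \Omega$. The metric becomes flat after multiplication by $e^\varphi$, so there is a local holomorphic frame of $\cF$ in which it equals $e^{-\varphi} \cdot \Iden$. We have
\begin{equation} \varphi_{z\bz} \ = \ p \rho , \qquad \varphi_{w \bz} \ = \ p \eps \alpha , \qquad \varphi_{w\bw} \ = \ p \eps^2 \psi_{w\bw} , \label{Hessian} \end{equation}
where
\begin{equation} \rho \ := \ \gamma + \eps^2 \psi_{z\bz} \quad \hbox{and} \quad \alpha \ := \ \bar b + \eps \psi_{w\bz} . \label{RhoAlpha} \end{equation}
For a smooth section $u \, dz$ of $K_X \otimes \cF|_{X \times \{ y \}}$, set
\[ \| u \|^2 \ := \ \int_X |u|^2 e^{-\varphi} \, i \, dz \wedge d\bz . \]
Restricting to holomorphic sections, we obtain a smooth Hermitian metric on $\Phi_m(E)$, called the \textsl{$L^2$ metric}.

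\subsection{The curvature of the $L^2$ metric} Proposition \ref{Expansion} of the appendix, with $N = 6$, provides a finite sum
\begin{equation} B \ = \ \frac{\alpha \bar\alpha}{\rho} + \sum_{e \ge 1} p^{-e} B_e . \label{DefnB} \end{equation}
Each $B_e$ is a fixed polynomial in $\rho^{-1}$ and in $\rho$, $\alpha$, $\bar\alpha$ and their derivatives with respect to $z$ and $\bz$. It is real valued, independent of the coordinate $z$, and linear in each of $\alpha$ and $\bar\alpha$. By the last property, $B_e / \nu$ is also independent of the coordinate $w$.

\begin{proposition} \label{Curvature} Suppose $\rho > 0$. Then the curvature of the $L^2$ metric satisfies
\[ \left| \langle \Theta u, u \rangle - p \eps^2 \left\langle ( \psi_{w\bw} - B ) u , u \right\rangle \right| \ \le \ A \, \eps^2 p^{-5} \, \| u \|^2 \]
for all $y \in Y$ and $u \in \Phi_m(E)|_y$. The constant $A$ depends only on upper bounds for $\rho^{-1}$ and for a fixed finite number of derivatives of $\rho$ and $\alpha$ with respect to $z$ and $\bz$, including those of order zero. \end{proposition}

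\begin{proof} Extend $u$ to a local holomorphic section of $\Phi_m(E)$. Let $D = \partial_w - \varphi_w$ be the covariant derivative of $\cF$ in the direction $\partial / \partial w$, and let $\Pi$ be the orthogonal projection onto the sections which are holomorphic along $X$. For any other local holomorphic section $u'$ we have
\[ \partial_w \langle u, u' \rangle \ = \ \langle D u, u' \rangle \ = \ \langle \Pi D u , u' \rangle . \]
So $\Pi D$ is the corresponding covariant derivative of $\Phi_m(E)$. We compute $\partial_w \partial_\bw \| u \|^2$ in two ways, using the connection of $\Phi_m(E)$ and differentiating under the integral:
\[ \| \Pi D u \|^2 - \langle \Theta u, u \rangle \ = \ \partial_w \partial_\bw \| u \|^2 \ = \ \| D u \|^2 - \langle \varphi_{w\bw} u , u \rangle . \]
Write $Du - \Pi D u = - p \eps \sigma$. Then $\sigma$ is orthogonal to the holomorphic sections. Since $\partial_\bz D u = - \varphi_{w\bz} u$, we have $\partial_\bz \sigma = \alpha u$ by (\ref{Hessian}). Moreover,
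\[ \langle \Theta u, u \rangle \ = \ p \eps^2 \left( \langle \psi_{w\bw} u, u \rangle - p \| \sigma \|^2 \right) . \]
The restriction of $\cF$ to $X \times \{ y \}$ has curvature $p \rho \cdot \Iden$. So by Proposition \ref{Expansion}, the number $p \| \sigma \|^2$ differs from $\langle B u, u \rangle$ by at most $A p^{-6} \| u \|^2$. \end{proof}

\section{Metrics of almost constant curvature} \label{SectionApprox}

\subsection{Motivation} \label{Motivation} In view of Lemma \ref{Criterion} and Proposition \ref{Curvature}, we would like to find $\gamma$, $\psi$ and a constant $\lambda$ such that
\begin{equation} \frac{\psi_{w\bw} - B}{\nu} + \lambda \ = \ 0 . \label{Equation} \end{equation}
In the limit $\eps = 0$ and $p = \infty$, this reads $\psi_{w\bw} = |b|^2 / \gamma - \lambda \nu$. For each point of $X$ this is a Poisson equation on $Y$, which is solvable exactly when the right hand side has integral zero. This forces $\gamma = \gamma_0$ and $\lambda = \lambda_0$, where
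\[ \gamma_0 \ := \ \frac{1}{\lambda_0} \sum_j |b_j|^2 \]
and $\lambda_0 > 0$ is chosen so that $\gamma_0$ has total area $2\pi$. Nondegeneracy of $\cP$ says precisely that $\gamma_0$ is an area form. The function
\begin{equation} h \ := \ \frac{|b|^2}{\gamma_0 \, \nu} \quad \hbox{satisfies} \quad \int_Y h(x, \cdot) \, \nu \ = \ \lambda_0 \quad \hbox{for all } x \in X . \label{Defnh} \end{equation}

The terms omitted in the limit involve derivatives along $X$, whereas solving the limiting equation gains none. For this reason we do not attempt to solve (\ref{Equation}) exactly. Instead, we use the real analyticity of the data along $X$ to carry out a large but finite number $J$ of corrections.

\begin{proposition} \label{Approx} There exist $\tau \in (0, 1]$ and an integer $q \ge 1$ with the following property. Let $J \ge 1$ be an integer, and suppose
\begin{equation} 0 \ < \ \eps \ \le \ \tau / J \quad \hbox{and} \quad p \ \ge \ J^q / \tau . \label{Smallness} \end{equation}
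Then there exist an area form $\gamma$ on $X$ of total area $2\pi$, a smooth real function $\psi$ on $X \times Y$ and a real number $\lambda$ such that:
\begin{enumerate}
\item[(a)] $\rho \ge \gamma_0 / 2$, and each derivative of $\rho$ and $\alpha$ with respect to $z$ and $\bz$, of any order $\ge 0$, is bounded independently of $J$, $\eps$ and $p$;
\item[(b)] the left hand side of (\ref{Equation}) has absolute value at most $2^{-J}$ on $X \times Y$.
\end{enumerate} \end{proposition}

\noindent The proof occupies the rest of this section.

\subsection{A space of functions} Let $\overline{X}$ be the conjugate curve, and embed $X$ diagonally in $X \times \overline{X}$. A coordinate disc $D \subset X$ gives coordinates $(z, \zeta)$ on $D \times \overline{D}$ in which $X$ is the locus $\zeta = \bz$; here $\overline{D}$ is the conjugate disc. Set
\[ b^*(\zeta, w) \ := \ \overline{b(\bar\zeta, w)} , \qquad \gamma_0(z, \zeta) \ := \ \frac{1}{\lambda_0} \sum_j b_j(z) \overline{b_j(\bar\zeta)} , \qquad h \ := \ \frac{b \, b^*}{\gamma_0 \, \nu} . \]
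These extend $\bar b$, $\gamma_0$ and $h$ holomorphically in $(z, \zeta)$ near $X$.

Let $U_s$ be the open $s$-neighbourhood of $X$ for a fixed Riemannian metric on $X \times \overline{X}$. Choose $s_0 \in (0, 1]$ so small that the closure of $U_{s_0}$ is covered by our finitely many charts $D \times \overline{D}$ and contains no zero of $\gamma_0$. By orthonormality of the $\eta_j$, the identity in (\ref{Defnh}) holds on $U_{s_0}$.

For $s \le s_0$, let $\cA_s$ be the space of bounded smooth complex functions on $U_s \times Y$ which are holomorphic in the first variable. We write $\| \cdot \|_s$ for the supremum norm. A coordinate polydisc of radius $\delta / A$ about a point of $U_{s - \delta}$ is contained in $U_s$. So by Cauchy's estimates,
\begin{equation} \left| \partial_z^j \partial_\zeta^l v \right| \ \le \ A_{j, l} \, \delta^{-j-l} \, \| v \|_s \quad \hbox{on } U_{s-\delta} \times Y . \label{Cauchy} \end{equation}
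The same holds for functions defined only over a coordinate disc of $Y$.

Let $G$ be the Green operator of $Y$. For a smooth function $v$ with $\int_Y v \, \nu = 0$, the function $Gv$ is the solution of $(Gv)_{w\bw} = v \nu$ with mean zero. The Green kernel and its first derivatives are uniformly integrable, so
\begin{equation} \| G v \|_{C^1(Y)} \ \le \ A \, \| v \|_{C^0(Y)} . \label{Green} \end{equation}
The operator $G$ is real, and preserves smooth and holomorphic dependence on parameters.

\subsection{A fixed point problem} To each $v \in \cA_s$ we associate the holomorphic function $[v] := \int_Y v \, \nu$ on $U_s$, and then
\[ \ell \ := \ \frac{1}{2\pi} \int_X [v] \, \gamma_0 , \qquad f \ := \ \frac{[v] - \ell}{\lambda_0} , \]
\begin{equation} \lambda \ := \ \lambda_0 + \ell , \qquad \gamma \ := \ (1 + f) \gamma_0 , \qquad \psi \ := \ G \left( v + (1-f) h - \lambda \right) . \label{Data} \end{equation}
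By (\ref{Defnh}), the argument of $G$ has integral $[v] - f \lambda_0 - \ell = 0$ over $Y$, so $\psi$ is defined. Also $\int_X f \gamma_0 = 0$, so $\int_X \gamma = 2\pi$. As in (\ref{RhoAlpha}), set
\[ \rho \ := \ \gamma + \eps^2 \psi_{z\zeta} , \qquad \alpha \ := \ b^* + \eps \psi_{w \zeta} , \qquad \alpha^* \ := \ b + \eps \psi_{z \bw} . \]
Where $\rho \ne 0$, we define $B$ by the formula (\ref{DefnB}), with $\zeta$ and $\alpha^*$ in place of $\bz$ and $\bar\alpha$. The coordinate invariance of $B_e$ is a formal consequence of the chain rule, and so persists when a quantity and its conjugate are treated as independent. Hence
\[ T(v) \ := \ \frac{B}{\nu} - (1-f) h \]
is a well defined function wherever $\rho \ne 0$, and is holomorphic in $(z, \zeta)$. By the definition of $\psi$,
\begin{equation} \frac{\psi_{w\bw} - B}{\nu} + \lambda \ = \ v - T(v) . \label{Residual} \end{equation}
If $v$ is real on $X \times Y$, then $\lambda$ is real, and on $X \times Y$ the quantities $f$, $\psi$ and $\rho$ are real and $\alpha^* = \bar\alpha$. In this case $T(v)$ is also real on $X \times Y$.

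\begin{lemma} \label{Contraction} There exist $\eta \in (0, 1]$ and an integer $q \ge 1$ with the following property. Suppose $s_0 / 2 \le s - \delta < s \le s_0$ and
\[ \theta \ := \ \frac{\eps}{\delta} + \frac{1}{p \, \delta^q} \ \le \ \eta^2 . \]
Let $v, v' \in \cA_s$ have norm at most $\eta$.
\begin{enumerate}
\item[(a)] On $U_{s-\delta} \times Y$, the data associated to $v$ satisfy $|f| \le 1/2$ and $|\rho / \gamma_0 - 1| \le 1/2$, and $\alpha$ and $\alpha^*$ are bounded by a fixed constant.
\item[(b)] We have $\| T(v) \|_{s-\delta} \le \eta$ and $\| T(v) - T(v') \|_{s - \delta} \le \frac{1}{2} \| v - v' \|_s$.
\end{enumerate} \end{lemma}

\begin{proof} In this proof, constants are independent of $s$, $\delta$, $\eps$, $p$ and $\eta$. Note that $\eps \le \delta \le 1 \le p$. Let us say that a quantity $Q(v)$ has \emph{size} $t$ if
\[ |Q(v)| \ \le \ A t \quad \hbox{and} \quad |Q(v) - Q(v')| \ \le \ A t \, \| v - v' \|_s \]
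on $U_{s-\delta} \times Y$, for all $v$ and $v'$ of norm at most $\eta$.

The function $f$ is linear in $v$, and $\| f \|_s \le A \| v \|_s$. The function $\psi$ is affine in $v$. By (\ref{Green}), on all of $U_s \times Y$ the quantities $\psi$, $\psi_w$ and $\psi_\bw$ are bounded by $A$ and are $A$-Lipschitz in $v$. So by (\ref{Cauchy}), each of
\begin{equation} \rho - \gamma \ = \ \eps^2 \psi_{z\zeta} , \qquad \alpha - b^* \ = \ \eps \psi_{w\zeta} , \qquad \alpha^* - b \ = \ \eps \psi_{z\bw} \label{Differences} \end{equation}
has size $\eps / \delta$. Statement (a) follows if $\eta$ is small enough. In particular, $\rho^{-1}$ and $\gamma^{-1}$ have size $1$.

Since $b \, b^* / ( \gamma \nu ) = h / (1+f)$, we have
\[ T(v) \ = \ \frac{h f^2}{1+f} \ + \ \frac{1}{\nu} \left( \frac{\alpha \alpha^*}{\rho} - \frac{b^* b}{\gamma} \right) \ + \ \frac{1}{\nu} \sum_{e \ge 1} p^{-e} B_e . \]
The first summand is bounded by $A \eta^2$ and is $A\eta$-Lipschitz in $v$. The second is a combination of the three quantities (\ref{Differences}) with coefficients of size $1$, so has size $\eps / \delta$. For the third, (\ref{Cauchy}) shows that any derivative of order $j$ of $\rho$, $\alpha$ or $\alpha^*$ with respect to $z$ and $\zeta$ has size $\delta^{-j}$. The $B_e$ are finitely many fixed polynomials in these derivatives and $\rho^{-1}$. Hence they all have size $\delta^{-q}$ for some fixed $q \ge 1$, and this is our choice of $q$. Altogether,
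\[ \| T(v) \|_{s-\delta} \ \le \ A ( \eta^2 + \theta ) \quad \hbox{and} \quad \| T(v) - T(v') \|_{s-\delta} \ \le \ A ( \eta + \theta ) \| v - v' \|_s . \]
As $\theta \le \eta^2$, statement (b) holds provided that also $\eta \le 1/(4A)$. \end{proof}

\begin{proof}[Proof of Proposition \ref{Approx}] Let $\eta$ and $q$ be as in Lemma \ref{Contraction}. Set
\[ \delta \ := \ \frac{s_0}{2J+2} \quad \hbox{and} \quad s_j \ := \ s_0 - j \delta \quad \hbox{for } 0 \le j \le J+1 , \]
so that $s_{J+1} = s_0 / 2$. Since $\delta \ge s_0 / (4J)$, the hypothesis (\ref{Smallness}) gives $\theta \le \tau \left( 4/s_0 + (4/s_0)^q \right)$. We choose $\tau$ so that this is at most $\eta^2$.

Define $v_0 := 0$ and $v_{j+1} := T(v_j) \in \cA_{s_{j+1}}$ for $0 \le j \le J$. By Lemma \ref{Contraction} (b) and induction, these functions are defined and real on $X \times Y$, and
\[ \| v_{j+1} \|_{s_{j+1}} \ \le \ \eta \quad \hbox{and} \quad \| v_{j+1} - v_j \|_{s_{j+1}} \ \le \ 2^{-j} \eta . \]
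Let $\lambda$, $\gamma$ and $\psi$ be the data (\ref{Data}) associated to $v_J$, restricted to $X \times Y$. By (\ref{Residual}), the left hand side of (\ref{Equation}) is $v_J - v_{J+1}$. This proves (b).

By Lemma \ref{Contraction} (a), both $\gamma$ and $\rho$ are at least $\gamma_0 / 2$ on $X \times Y$. Moreover, $\rho$ and $\alpha$ are bounded on the fixed neighbourhood $U_{s_0/2} \times Y$, independently of $J$, $\eps$ and $p$. Cauchy's estimates on this neighbourhood give the remaining assertion of (a). \end{proof}

\section{Semistability in almost linear degree} \label{SectionMain}

We can now combine the results of the last two sections.

\begin{theorem} \label{MainA} Let $\cP \to X \times Y$ be a nondegenerate line bundle as in {\S} \ref{PicardSetup}. There is a constant $c > 0$ with the following property. If $m \ge 1$ and $E \to X$ is a semistable bundle of rank $n$ and slope
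\[ \mu \ \ge \ n + c \, m \log (m+1) , \]
then $\Phi_m(E)$ is semistable. \end{theorem}

\begin{proof} As $\mu \ge c \log 2$, by enlarging $c$ we may assume that $\mu$ is as large as we please. In particular, we assume that $p = \mu - 2g + 2 \ge \mu / 2$.

The Jordan--H\"older factors of $E$ are stable of slope $\mu$ and rank at most $n$. Since the higher direct images vanish, $\Phi_m(E)$ is an iterated extension of the transforms of these factors, all of which have the same slope by (\ref{SlopePhi}). So we may assume that $E$ is stable.

Set $\eps = m / p$ and $J := \lceil 6 \log_2 p \rceil$. Let us check (\ref{Smallness}). For large $p$ we have $J \le 10 \log p$ and $p \ge J^q / \tau$. Furthermore, $p \ge \frac{c}{2} \, m \log(m+1)$, and $(\log t)/t$ is decreasing for $t \ge 3$. Thus for large $c$,
\[ \eps J \ \le \ \frac{10 \, m \log p}{p} \ \le \ \frac{20 \left( \log c + 2 \log (m+1) \right)}{c \log(m+1)} \ \le \ \frac{20}{c} \left( \log_2 c + 2 \right) . \]
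This is at most $\tau$ for $c$ large enough, independently of $m$.

Let $\gamma$, $\psi$ and $\lambda$ be given by Proposition \ref{Approx}, and equip $\Phi_m(E)$ with the associated $L^2$ metric. By part (a) of that proposition, Proposition \ref{Curvature} applies with a constant independent of $E$ and $m$. By part (b), every eigenvalue of $\Theta / \nu$ then differs from the constant $- p \eps^2 \lambda$ by at most
\[ p \eps^2 \, 2^{-J} + A \eps^2 p^{-5} \ \le \ (A + 1) \, p^{-5} . \]
On the other hand, $n \le \mu$ and $g \ge 1$. So by (\ref{SlopePhi}), the rank $r$ of $\Phi_m(E)$ is at most $\mu^2 \le 4p^2$. If $p \ge 16 (A+1)$, then $(A+1) p^{-5} \le r^{-2}$, and $\Phi_m(E)$ is semistable by Lemma \ref{Criterion}. \end{proof}

\subsection{Application to higher conormal bundles}

\begin{theorem} \label{MainB} Let $C$ be a smooth complex projective curve of genus $g \ge 1$. There is a constant $c > 0$, depending only on $C$, with the following property. If $k \ge 0$ and $V$ is a semistable bundle of rank $n$ with
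\[ \mu(V) \ \ge \ n + c \, (k+1) \log (k+2) , \]
then $R^k(V)$ is semistable. \end{theorem}

\begin{proof} Let $c'$ be the constant of Theorem \ref{MainA} for the bundle $\cP \to C \times C$ of {\S} \ref{PicardSetup}, and set $c := c' + 2$ and $m := k+1$. Since $2 \log (m+1) > 1$, the semistable bundle $V(-mx_0)$ has slope at least $n + c' m \log(m+1)$. The statement follows from Theorem \ref{MainA} and (\ref{RasPhi}). \end{proof}

\begin{corollary} \label{Growth} For every $C$ we have $d_C(k) = O(k \log k)$, and so $d_C(k) = k^{1+o(1)}$. If $C$ is hyperelliptic of genus $g \ge 2$, then $d_C(k) > 2g(k+1)$ for all $k \ge 1$. \end{corollary}

\begin{proof} The upper bound is Theorem \ref{MainB} with $n = 1$, and $d_C(k) > k$ by definition. The last statement is Lemma \ref{Hyperell}. \end{proof}

\begin{remark} Suppose $V$ in Theorem \ref{MainB} is a line bundle of degree $d \ge 2g + k$. If $d - g - k$ is prime to $g(k+1)$, then by (\ref{SlopeR}) the rank and degree of $R^k(V)$ are coprime, so $R^k(V)$ is stable. In general, Lemma \ref{Criterion} does not exclude subbundles of equal slope. \end{remark}

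\begin{remark} Let $L$ be a line bundle of degree $a > 1$, and consider the sequence $R^{m-1}(L^m)$ studied in \cite{FM}. By Theorem \ref{MainB}, its terms are semistable for
\[ 1 \ \le \ m \ \le \ e^{(a-1)/c} - 1 . \]
Our argument does not reach all $m$, since for fixed $a$ the number $J$ of corrections allowed by (\ref{Smallness}) is bounded, while the rank tends to infinity. By \cite{FM}, a linear bound for $d_C(k)$ would imply that the class $a f_1 + \left( 1 + \frac{g}{a-1} \right) f_2 - \Delta$, which has self-intersection zero, is nef on $C \times C$ for all large $a$. Here $f_1$ and $f_2$ are the classes of the fibres. \end{remark}

\appendix

\section{Minimal solutions of the $\bar\partial$-equation}

Here we prove the expansion used in Proposition \ref{Curvature}. Let $X$ be a curve with an area form $\rho$, and let $\alpha \, d\bz$ be a smooth $(0,1)$-form on $X$. Let $p \ge 1$ be real, and let $F \to X$ be a Hermitian holomorphic bundle with curvature $p \rho \cdot \Iden$. As in {\S} \ref{Metrics}, we use local holomorphic frames in which the metric is $e^{-\varphi} \cdot \Iden$, so $\varphi_{z\bz} = p \rho$.

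We call a section of a power of $K_X$ \textsl{universal} if, in every coordinate $z$, it is given by one and the same polynomial in $\rho^{-1}$ and in $\rho$, $\alpha$, $\bar\alpha$ and their derivatives, the coefficients being absolute constants. In particular, it does not involve $p$ or $F$.

\begin{proposition} \label{Expansion} For each integer $N \ge 1$, there are finitely many real valued universal functions $B_1, B_2, \ldots$, linear in each of $\alpha$ and $\bar\alpha$, with the following property. Let $u \in H^0 ( X, K_X \otimes F )$, and let $\sigma$ be the smooth section of $K_X \otimes F$ which is orthogonal to $H^0 ( X, K_X \otimes F )$ and satisfies $\partial_\bz \sigma = \alpha u$. Then
\[ \left| \, p \| \sigma \|^2 - \langle B u , u \rangle \right| \ \le \ A \, p^{-N} \| u \|^2 , \quad \hbox{where} \quad B \ = \ \frac{\alpha \bar\alpha}{\rho} + \sum_{e \ge 1} p^{-e} B_e . \]
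The constant $A$ depends only on $N$ and on upper bounds for $\rho^{-1}$ and for the derivatives of $\rho$ and $\alpha$ up to an order determined by $N$. \end{proposition}

\begin{proof} Let $\Gamma_l$ be the space of smooth sections of $K_X^l \otimes F$, with norm
\[ \| f \|^2 \ = \ \int_X |f|^2 e^{-\varphi} \rho^{1-l} \, i \, dz \wedge d\bz . \]
Define $\nabla \colon \Gamma_l \to \Gamma_{l+1}$ and $\bnabla \colon \Gamma_l \to \Gamma_{l-1}$ by
\[ \nabla f \ = \ e^{\varphi} \rho^l \, \partial_z \left( e^{-\varphi} \rho^{-l} f \right) \quad \hbox{and} \quad \bnabla f \ = \ \rho^{-1} \partial_\bz f . \]
The same formulas with $\varphi$ omitted define operators on sections of $K_X^l$, which preserve universal sections, and the Leibniz rule holds. Integration by parts shows that $-\bnabla$ is the adjoint of $\nabla$. A direct computation gives
\begin{equation} \bnabla \nabla - \nabla \bnabla \ = \ - ( p + l \kappa ) \quad \hbox{on } \Gamma_l , \quad \hbox{where } \kappa := \rho^{-1} ( \log \rho )_{z\bz} . \label{Commutator} \end{equation}
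In particular, on $\Gamma_0$ the self-adjoint elliptic operator $\Box := - \bnabla \nabla = p - \nabla \bnabla$ is bounded below by $p$. So it is invertible, and $\| \Box^{-1} \| \le 1/p$.

Set $a := \alpha / \rho$, a universal section of $K_X^{-1}$. The equation for $\sigma$ is $\bnabla \sigma = a u$. The image of $\nabla$ is orthogonal to the holomorphic sections, so $\sigma = - \nabla \Box^{-1} ( a u )$. Therefore
\begin{equation} \| \sigma \|^2 \ = \ \left\langle \Box^{-1} ( a u ) , a u \right\rangle . \label{NormSigma} \end{equation}

We will approximate $\Box^{-1} (a u)$ by applying a differential operator to $u$. Since $\bnabla u = 0$, by (\ref{Commutator}) and induction on $j \ge 1$ we have
\begin{equation} \bnabla \nabla^j u \ = \ - j p \, \nabla^{j-1} u + \sum_{l < j} \kappa_{j, l} \nabla^l u , \label{Lowering} \end{equation}
where the $\kappa_{j, l}$ are universal and involve only $\rho$. As $\| \nabla^j u \|^2 = - \langle \nabla^{j-1} u , \bnabla \nabla^j u \rangle$, another induction gives
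\begin{equation} \| \nabla^j u \| \ \le \ A_j \, p^{j/2} \| u \| . \label{DerivBound} \end{equation}

By a \emph{term} we mean an element of $\Gamma_0$ of the form $p^{-e} \xi \, \nabla^j u$, where $e, j \ge 0$ are integers and $\xi$ is a universal section of $K_X^{-j-1}$ which is linear in $\alpha$ and does not involve $\bar\alpha$. Its \emph{weight} is $2e - j$. By (\ref{DerivBound}), a term of weight $W$ has norm at most $A p^{-W/2} \| u \|$. From $\Box = p - \nabla \bnabla$ and (\ref{Lowering}) we obtain
\[ p^{-1} \Box \left( \xi \, \nabla^j u \right) \ = \ (j+1) \, \xi \, \nabla^j u + j \, ( \nabla \xi ) \nabla^{j-1} u + p^{-1} \sum_{l \le j+1} \xi_l \nabla^l u , \]
where the $\xi_l$ are universal and linear in $\xi$, and the middle summand is absent if $j = 0$. Hence for a term $t = p^{-e} \xi \, \nabla^j u$ of weight $W$,
\begin{equation} p^{-1} \Box \left( \frac{t}{j+1} \right) \ = \ t + \left( \hbox{finitely many terms of weight at least } W + 1 \right) . \label{Step} \end{equation}
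Apply (\ref{Step}) first to the term $a u$, which has weight zero, and then repeatedly to cancel the error terms of lowest weight. After finitely many steps we obtain finite sums of terms $t'$ and $t''$ such that
\[ p^{-1} \Box ( a u + t' ) \ = \ a u + t'' , \]
where each term of $t'$ has weight at least $1$, and each term of $t''$ has weight at least $2N$. By (\ref{NormSigma}),
\begin{equation} p \| \sigma \|^2 \ = \ \| a u \|^2 + \langle t' , a u \rangle - p \left\langle \Box^{-1} t'' , a u \right\rangle . \label{ThreeTerms} \end{equation}

The first summand equals $\langle \rho^{-1} \alpha \bar\alpha \, u, u \rangle$. The last has absolute value at most $\| t'' \| \cdot \| a u \| \le A p^{-N} \| u \|^2$. Finally, let $p^{-e} \xi \, \nabla^j u$ be a term of $t'$. As its weight is positive, $e \ge 1$. Since $u$ is orthogonal to the image of $\nabla$, applying the Leibniz rule $j$ times gives
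\[ \left\langle \xi \, \nabla^j u , a u \right\rangle \ = \ \left\langle \bar\alpha \xi \, \nabla^j u , u \right\rangle \ = \ (-1)^j \left\langle \nabla^j ( \bar\alpha \xi ) \, u , u \right\rangle . \]
Here $\nabla^j ( \bar\alpha \xi )$ is a universal function, linear in each of $\alpha$ and $\bar\alpha$, and so is its real part. Let $B_e$ be the sum of the real parts of $(-1)^j \nabla^j ( \bar\alpha \xi )$ over the terms of $t'$ with the given $e$. Taking real parts in (\ref{ThreeTerms}), we obtain the stated inequality. All the constants used are determined by bounds for finitely many universal sections, so $A$ has the asserted dependence. \end{proof}

\end{document}
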